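\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\mathcal S}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Local estimates and the critical order for bilinear operators with exotic symbols adapted to a line.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bernicot proved local estimates and Lebesgue space bounds for the class $BS^0_{1,0;\theta}$ of bilinear symbols modelled on the bilinear Hilbert transform, and asked about symbols of type $(\rho,\delta)$. For all $m\in\R$, $0\le\rho,\delta\le1$ and $1\le p,q\le\infty$, we decide whether the operators of the class $BS^m_{\rho,\delta;\theta}$ map $L^p\times L^q$ into $L^r$, where $1/r=1/p+1/q$. In the whole range of exponents of Bernicot's theorem, the local and global estimates hold at the critical order, unless $\rho=\delta=1$. For $0<\rho<1$ we also prove a weak type estimate at the critical order on the line $r=2/3$.
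\end{abstract}

\tableofcontents

\section{Introduction}

By H\"older's inequality, the multiplication of two functions sends $L^p(\R)\times L^q(\R)$ into $L^r(\R)$ when
\[
\frac1r=\frac1p+\frac1q,
\]
a relation which is assumed throughout this paper. Multiplication is the case $\sigma=1$ of
\[
T_\sigma(f,g)(x):=\int_{\R^2}e^{2\pi ix(\alpha+\beta)}\sigma(x,\alpha,\beta)\widehat f(\alpha)\widehat g(\beta)\,d\alpha\,d\beta,\qquad f,g\in\s(\R).
\]
We say that $T_\sigma$ is bounded from $L^p\times L^q$ into $L^r$ if $\|T_\sigma(f,g)\|_r\lesssim\|f\|_p\|g\|_q$ for Schwartz functions, and we look for conditions on $\sigma$ which ensure this.

The classical conditions are those of the H\"ormander classes $BS^m_{\rho,\delta}$:
\begin{equation}\label{classical}
|\partial_x^a\partial_\alpha^b\partial_\beta^c\sigma(x,\alpha,\beta)|\lesssim(1+|\alpha|+|\beta|)^{m+\delta a-\rho(b+c)}.
\end{equation}
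The study of $BS^0_{1,0}$ goes back to Coifman and Meyer \cite{CM}. When $\rho<1$ the order $m$ has to be negative \cite{BBMNT}. Miyachi and Tomita \cite{MT1,MT2} found the largest possible order for $\delta\le\rho<1$, and Wang \cite{W} recently extended their positive result to $\rho<\delta<1$.

The symbol of a bilinear Hilbert transform is singular on a line
\[
\Delta:=\{\lambda=0\},\qquad\lambda=\lambda(\alpha,\beta):=\beta-\tau\alpha,\qquad\tau=\tan\theta\in\R\setminus\{0,-1\}.
\]
We fix such a nondegenerate line. Lacey and Thiele \cite{LT} proved that these transforms are bounded for
\begin{equation}\label{range}
1<p,q\le\infty,\qquad0<\frac1r<\frac32 .
\end{equation}
Gilbert and Nahmod \cite{GN} and Muscalu, Tao and Thiele \cite{MTT} did the same for general multipliers singular on $\Delta$. For that class no bound holds when $r<2/3$ (see \cite{L} and \cite[Remark 1.4]{CDO}). Di Plinio \cite{DP} has now proved the weak type estimate for $r=2/3$ and $1<p,q<2$; see also Hu \cite{Hu}.

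The corresponding $x$-dependent symbols were introduced by B\'enyi, Nahmod and Torres \cite{BNT}. For $m\in\R$ and $0\le\rho,\delta\le1$, the class $BS^m_{\rho,\delta;\theta}$ consists of the $\sigma\in C^\infty(\R^3)$ such that
\begin{equation}\label{class}
\forall a,b,c\ge0,\qquad|\partial_x^a\partial_\alpha^b\partial_\beta^c\sigma(x,\alpha,\beta)|\le C_{abc}(1+|\lambda|)^{m+\delta a-\rho(b+c)}.
\end{equation}
Symbols of $BS^0_{1,0;\theta}$ which depend only on $(x,\lambda)$ are covered by the $T(1)$ theorem of \cite{T1}. Bernicot \cite{B} proved off-diagonal estimates and boundedness in the range \eqref{range} for the whole class $BS^0_{1,0;\theta}$. His paper ends by asking what happens for other values of $(\rho,\delta)$.

We know of the following partial answers. There are unbounded operators of order zero if $\rho=\delta=1$, by Bernicot and Torres \cite{BT}, and if $\rho<1$, by \cite{BBMNT}. For $\rho=\delta=0$, Bernicot and Shrivastava \cite{BS} treated a subclass by means of bilinear square functions. Again for $\rho=\delta=0$, and for $p,q\ge2$ and $r\le2$, the work of Kato, Miyachi and Tomita \cite{KMT} reduces the problem to a discrete inequality, which here is a form of the bilinear fractional integration of \cite{KS}. We do not regard that special case as new.

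This paper gives a complete answer. Write $\bar p:=\min\{p,2\}$, $\tilde r:=\max\{r,2\}$ and
\begin{gather}
\kappa:=\frac1{\bar p}+\frac1{\bar q}-\frac1{\tilde r}=\max\Big\{\frac12,\frac1p,\frac1q,1-\frac1r,\frac1r-\frac12\Big\},\nonumber\\
m_c:=-(1-\rho)\kappa-\frac{\max\{\delta-\rho,0\}}{\tilde r}.\label{mc}
\end{gather}
For $1\le p,q\le\infty$, the condition $\kappa<1$ is exactly \eqref{range}, and $\kappa\le1$ means $r\ge2/3$. We set $\langle f\rangle_{p,I}:=|I|^{-1/p}\|f\|_{L^p(I)}$. Our first result is the local estimate at the order $m_c$.

\begin{thm}\label{thm:local}
Let $p,q,r$ satisfy \eqref{range}, let $0\le\rho,\delta\le1$ with $(\rho,\delta)\ne(1,1)$, and let $m\le m_c$. Let $I$ be an interval and $\sigma$ a smooth symbol with
\[
\forall a,b,c\ge0,\qquad|\partial_x^a\partial_\alpha^b\partial_\beta^c\sigma(x,\alpha,\beta)|\le C_{abc}|I|^{b+c-a}(1+|I||\lambda|)^{m+\delta a-\rho(b+c)}.
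\]
Then $T_\sigma$ is bounded from $L^p\times L^q$ into $L^r$, and for all $M\ge1$ and $f,g\in\s(\R)$,
\begin{equation}\label{local}
\langle T_\sigma(f,g)\rangle_{r,I}\le C\Big[\sum_{k\ge0}2^{-kM}\langle f\rangle_{p,2^kI}\Big]\Big[\sum_{k\ge0}2^{-kM}\langle g\rangle_{q,2^kI}\Big].
\end{equation}
The constant depends only on $p,q,\rho,\delta,\theta,M$ and the $C_{abc}$.
\end{thm}

For $|I|=1$ the hypothesis is \eqref{class}, and the case $(m,\rho,\delta)=(0,1,0)$ is the estimate of \cite{B}. The next theorem shows that neither the order nor the range of exponents can be improved.

\begin{thm}\label{thm:global}
Let $1\le p,q\le\infty$, $0\le\rho,\delta\le1$ and $m\in\R$. All the operators with symbols in $BS^m_{\rho,\delta;\theta}$ are bounded from $L^p\times L^q$ into $L^r$ if and only if one of the following holds:
\begin{itemize}
\item[(i)] $m<m_c$ and $\kappa\le1$;
\item[(ii)] $m=m_c$, $\kappa<1$ and $(\rho,\delta)\ne(1,1)$.
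\end{itemize}
In both cases \eqref{local} holds for all intervals of length one.
\end{thm}

Taking $m=0$ answers the question of \cite{B}.

\begin{cor}
For $1\le p,q\le\infty$, the class $BS^0_{\rho,\delta;\theta}$ gives bounded operators from $L^p\times L^q$ into $L^r$ exactly when $\rho=1$, $\delta<1$ and \eqref{range} holds.
\end{cor}

When both the order and the exponent are critical, the strong estimate fails, but there is a substitute.

\begin{thm}\label{thm:weak}
Let $1<p,q<2$, $r=2/3$, $0\le\rho<1$ and $0\le\delta\le1$. All the operators with symbols in $BS^{m_c}_{\rho,\delta;\theta}$ are bounded from $L^p\times L^q$ into $L^{2/3,\infty}$ if and only if $\rho>0$.
\end{thm}

This is the analogue, for exotic $x$-dependent symbols, of the theorem of \cite{DP}, which concerns multipliers with $\rho=1$. Our proof does not use that theorem.

\begin{rem}
The number $m_c$ is the order which appears in \cite{MT1,MT2,W} for the classes \eqref{classical}. So, in the range \eqref{range}, giving up all decay along $\Delta$ costs nothing, even at the critical order. Those papers interpolate between endpoint estimates which involve Hardy spaces and $BMO$. Such a scheme is not available here: nothing holds for $r<2/3$, and the $BMO$ estimate is false (Remark \ref{rem:bmo}).

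Our main tool is instead Theorem \ref{thm:emb}, an inequality for a single function which sums all the scales in $\ell^p(L^p)$. For $\rho<1$ it replaces the selection of trees, and the proofs use only classical analysis. For $\rho=1$ we reduce to known estimates for the model sums of the bilinear Hilbert transform.
\end{rem}

Section \ref{sec:main} contains the proof of Theorem \ref{thm:local} for $\rho,\delta<1$. Section \ref{sec:limit} deals with the cases $\delta=1$ and $\rho=1$, and with the weak type estimate. In Section \ref{sec:sharp} we construct the examples which complete the proofs of Theorems \ref{thm:global} and \ref{thm:weak}.

\section{Proof of Theorem \ref{thm:local} for $\rho<1$ and $\delta<1$.}\label{sec:main}

We write $\M$ for the Hardy--Littlewood maximal operator and $\M_tf:=(\M|f|^t)^{1/t}$. The conjugate exponent of $\bar p$ is $\bar p'$. We fix $\chi_0\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$, and a nonnegative $\chi\in C_c^\infty((-1,1))$ of integral $1$. With $\mu:=\max\{\rho,\delta\}$, formula \eqref{mc} reads
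\begin{equation}\label{mc2}
m_c=-(1-\rho)\Big(\frac1{\bar p}+\frac1{\bar q}\Big)+\frac{1-\mu}{\tilde r}.
\end{equation}
The first subsection reduces the problem to Theorem \ref{thm:emb}, which is proved in the second one.

\subsection{Reduction to an estimate for a single function.}

The reductions of this subsection hold for all $0\le\rho,\delta\le1$. For polynomials $P_1,P_2$, integration by parts in $\alpha$ and $\beta$ gives the finite sum
\begin{equation}\label{comm}
T_\sigma(P_1f,P_2g)=\sum_{b,c\ge0}\frac{P_1^{(b)}P_2^{(c)}}{b!\,c!\,(2\pi i)^{b+c}}\,T_{\partial_\alpha^b\partial_\beta^c\sigma}(f,g).
\end{equation}

\begin{lem}\label{lem:loc}
Suppose that the operators of the class $BS^m_{\rho,\delta;\theta}$ are bounded from $L^p\times L^q$ into $L^r$, with a bound depending only on the $C_{abc}$. Then the conclusions of Theorem \ref{thm:local} hold for these parameters.
\end{lem}

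\begin{proof}
After a translation and a dilation, $I=[-1/2,1/2]$ and $\sigma$ satisfies \eqref{class}. The symbols $\partial_\alpha^b\partial_\beta^c\sigma$ belong to the same class. Apply \eqref{comm} with $P_1=P_2=P:=(1+x^2)^n$ to $f/P$ and $g/P$. This gives $\|T_\sigma(f,g)\|_{L^r(I)}\lesssim\|f/P\|_p\|g/P\|_q$, which implies \eqref{local} if $n$ is large.
\end{proof}

So we only need global estimates. Let $\sigma\in BS^m_{\rho,\delta;\theta}$. Put $\sigma_0:=\sigma\chi_0(\lambda)$, $\sigma_j:=\sigma\,[\chi_0(2^{-j}\lambda)-\chi_0(2^{1-j}\lambda)]$ for $j\ge1$, and $T_j:=T_{\sigma_j}$. Then $T_\sigma(f,g)=\sum_jT_j(f,g)$ pointwise, $\sigma_j$ is supported where $|\lambda|\le2^{j+1}$, and
\begin{equation}\label{sigmaj}
|\partial_x^a\partial_\alpha^b\partial_\beta^c\sigma_j|\lesssim2^{j(m+\mu a-\rho(b+c))}.
\end{equation}

\begin{df}
Let $w(y):=(1+y^2)^{-2}$ and $w_{z,R}(y):=w(R(y-z))$. For $D>0$ set
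\[
\|u\|_{a,s;D}:=\Big\|\big(\|u\|_{L^a([nD,(n+1)D))}\big)_{n\in\Z}\Big\|_{\ell^s}.
\]
For $0\le\gamma\le1$, $j\ge0$ and $1\le p,s\le\infty$, and with $R=2^{j\gamma}$ and $D=2^j$, we define
\[
A_j^{\gamma,s}f(z):=R^{1/2}D^{-1/6}\big\|\widehat{w_{z,R}f}\big\|_{3/2,s;D},\qquad
B_j^{\gamma,p,s}f:=(D/R)^{1/2-1/\bar p}A_j^{\gamma,s}f .
\]
\end{df}

These quantities are sublinear in $f$ and nonincreasing in $s$. H\"older's inequality on each interval of length $D$, followed by the Hausdorff--Young inequality, gives
\begin{equation}\label{HY}
A_j^{\gamma,s}f(z)\le(D/R)^{1/t-1/2}R^{1/t}\|w_{z,R}f\|_t\qquad(1\le t\le2,\ s\ge t').
\end{equation}
In particular, for $s\ge\bar p'$,
\begin{equation}\label{onescale}
B_j^{\gamma,p,s}f(z)\le R^{1/\bar p}\|w_{z,R}f\|_{\bar p},\qquad\|B_j^{\gamma,p,s}f\|_p\lesssim\|f\|_p .
\end{equation}

\begin{lem}\label{lem:scale}
Let $s_1,s_2,s_3\in[1,\infty]$ with $\sum_i1/s_i\ge1$. Let $R=2^{j\rho}$, $S=2^{j\mu}$ and $D=2^j$. If $|y-z|\le1/R$ and $h\in L^2$, then
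\[
\Big|S\int\chi(S(x-y))T_j(f,g)(x)h(x)\,dx\Big|\lesssim2^{jm}\frac{(DS)^{1/2}}R\,A_j^{\rho,s_1}f(z)\,A_j^{\rho,s_2}g(z)\,A_j^{\mu,s_3}h(y).
\]
\end{lem}

\begin{proof}
By \eqref{comm} with the polynomial $P=1/w_{z,R}$,
\[
\chi(S(\cdot-y))\,T_j(f,g)=w_{y,S}\,T_{\sigma^*}(w_{z,R}f,w_{z,R}g),
\]
where
\[
\sigma^*:=\frac{\chi(S(x-y))}{w_{y,S}(x)}\sum_{b,c}\frac{P^{(b)}(x)P^{(c)}(x)}{b!\,c!\,(2\pi i)^{b+c}}\,\partial_\alpha^b\partial_\beta^c\sigma_j .
\]
Since $R\le S$, on the support of $\sigma^*$ we have $|x-z|\le2/R$, and hence $|P^{(k)}(x)|\lesssim R^k$. By \eqref{sigmaj}, $|\partial_x^a\sigma^*|\lesssim2^{jm}S^a$. As $\sigma^*$ vanishes for $|x-y|>1/S$, its Fourier transform in $x$ is $O(2^{jm}\nu)$, where $\nu(\zeta):=S^{-1}(1+|\zeta|/S)^{-2}$.

Let $u_1,u_2,u_3$ be the moduli of the Fourier transforms of $w_{z,R}f$, $w_{z,R}g$ and $w_{y,S}h$. The left side of the lemma is at most a constant times
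\[
2^{jm}S\int_{|\lambda|\le2D}u_1(\alpha)u_2(\beta)(\nu*u_3)(-\alpha-\beta)\,d\alpha\,d\beta .
\]
Split the integral according to the intervals $[n_iD,(n_i+1)D)$, $i=1,2,3$, which contain $\alpha$, $\beta$ and $-\alpha-\beta$. By Young's inequality, each piece is at most the product of three local $L^{3/2}$ norms. Since $\tau\ne0,-1$, each $n_i$ determines the other two up to $O(1)$ choices. By H\"older's inequality, the integral is therefore
\[
\lesssim\|u_1\|_{3/2,s_1;D}\,\|u_2\|_{3/2,s_2;D}\,\|\nu*u_3\|_{3/2,s_3;D}.
\]
A translation increases these norms by a factor at most $2$, and $\|\nu\|_1=2$, so $\nu$ can be removed. The definition of $A_j$ now gives the result.
\end{proof}

Given the $s_i$, we shall always write
\[
F_j:=B_j^{\rho,p,s_1}f,\qquad G_j:=B_j^{\rho,q,s_2}g,\qquad H_j(z):=\frac{2^{j\rho}}2\int_{|y-z|\le2^{-j\rho}}B_j^{\mu,r',s_3}h(y)\,dy,
\]
the last one only when $r>1$. We have $1/\overline{r'}=1-1/\tilde r$ in that case, and by \eqref{mc2}
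\[
\frac{1+\mu}2-\rho+(1-\rho)\Big(\frac1{\bar p}+\frac1{\bar q}-1\Big)+(1-\mu)\Big(\frac12-\frac1{\tilde r}\Big)=-m_c .
\]
So averaging Lemma \ref{lem:scale} in $z$ and integrating in $y$ yields
\begin{equation}\label{big}
\Big|\int T_j(f,g)h\Big|\lesssim2^{j(m-m_c)}\int F_jG_jH_j\qquad(r>1).
\end{equation}
Now let $r\le1$ and $1/s_1+1/s_2\ge1/2$. Take $s_3=2$, $y=z$ and $|h|\le1$ in the lemma. Then $A_j^{\mu,2}h\lesssim1$ by \eqref{HY}, and so
\begin{equation}\label{point}
S\int\chi(S(x-z))|T_j(f,g)(x)|\,dx\lesssim2^{j(m-m_c)}F_j(z)G_j(z).
\end{equation}
Jensen's inequality and an integration in $z$ give
\begin{equation}\label{small}
\|T_j(f,g)\|_r^r\lesssim2^{jr(m-m_c)}\int(F_jG_j)^r\qquad(r\le1).
\end{equation}

\begin{prop}\label{prop:sub}
If $1\le p,q\le\infty$, $\kappa\le1$ and $m<m_c$, then $T_\sigma$ is bounded from $L^p\times L^q$ into $L^r$.
\end{prop}

\begin{proof}
Take $(s_1,s_2,s_3)=(\bar p',\bar q',\tilde r)$, so that $\sum_i1/s_i=2-\kappa\ge1$. By \eqref{onescale}, \eqref{big} and \eqref{small}, the norm of $T_j$ is $O(2^{j(m-m_c)})$.
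\end{proof}

At the critical order this decay disappears. The following theorem makes up for it: as soon as $s$ is larger than the Hausdorff--Young exponent, the bounds \eqref{onescale} can be summed over $j$.

\begin{thm}\label{thm:emb}
Let $0\le\gamma<1$, $1<p\le\infty$ and $s>\bar p'$. Then
\[
\big\|(B_j^{\gamma,p,s}f)_{j\ge0}\big\|_{\ell^p(L^p)}\lesssim\|f\|_p .
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:local} for $\rho,\delta<1$]
We may assume $m=m_c$. Since $\kappa<1$, we can fix finite exponents with
\begin{equation}\label{si}
s_1>\bar p',\qquad s_2>\bar q',\qquad s_3>\tilde r,\qquad\frac1{s_1}+\frac1{s_2}+\frac1{s_3}>1 .
\end{equation}
In particular $1/s_1+1/s_2>1/2$. Theorem \ref{thm:emb} with $\gamma=\rho$ bounds $(F_j)$ in $\ell^p(L^p)$ and $(G_j)$ in $\ell^q(L^q)$. If $r\le1$, then \eqref{small} and H\"older's inequality on $\N\times\R$ give
\[
\|T_\sigma(f,g)\|_r^r\lesssim\sum_j\int(F_jG_j)^r\lesssim\|f\|_p^r\|g\|_q^r .
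\]
If $r>1$, Theorem \ref{thm:emb} with $\gamma=\mu<1$ also gives $\|(H_j)\|_{\ell^{r'}(L^{r'})}\lesssim\|h\|_{r'}$. We then sum \eqref{big} by H\"older's inequality. Lemma \ref{lem:loc} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:emb}.}\label{sec:emb}

Here $R_j:=2^{j\gamma}$ and $N_j:=2^{j(1-\gamma)}$, and we drop the superscripts of $A_j$ and $B_j$. Let $\D_j$ be the family of dyadic intervals of length $\ell_j$, where $\ell_j$ is the power of $2$ in $[1/R_j,2/R_j)$.

We begin with a local form of the case $p=2$. Norms built from $L^a$ norms, $a<2$, on dyadic frequency intervals are familiar from restriction theory \cite{MVV}. The additional feature here is that the spatial window shrinks as $j$ grows.

\begin{prop}\label{prop:L2}
Let $0\le\gamma<1$ and $s>2$. For every interval $J$, with centre $c_J$,
\[
\sum_{j:\,R_j|J|\ge1}\int_J(A_jf)^2\lesssim\int|f(y)|^2\,w\Big(\frac{y-c_J}{|J|}\Big)dy\lesssim|J|\inf_J(\M_2f)^2 .
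\]
\end{prop}

\begin{proof}
The second inequality is standard. For the first one we may assume $s\le3$.

\medskip\noindent{\bf First step: duality.}
Let $P(y):=1+(y-c_J)^2/|J|^2$. Set $u_{j,z}:=Pw_{z,R_j}$ if $z\in J$ and $R_j|J|\ge1$, and $u_{j,z}:=0$ otherwise. Then
\begin{equation}\label{window}
|u_{j,z}|+R_j^{-1}|u_{j,z}'|\lesssim\eta_{j,z}^2,\qquad\eta_{j,z}(y):=(1+R_j|y-z|)^{-1}.
\end{equation}
By Plancherel's theorem, the operators $W_j\phi(z,\xi):=R_j^{1/2}\widehat{u_{j,z}\phi}(\xi)$ are uniformly bounded from $L^2(\R)$ into $L^2(\R^2)$. Taking $\phi=f/P$, we see that it is enough to prove
\[
\sum_j2^{-j/3}\int\|W_j\phi(z,\cdot)\|^2_{3/2,s;2^j}\,dz\lesssim\|\phi\|_2^2 .
\]
The dual inequality is
\[
\Big\|\sum_jW_j^*v_j\Big\|_2^2\lesssim\sum_j\|v_j\|_{Y_j}^2,\qquad\|v\|_{Y_j}:=2^{j/6}\big\|\,\|v(z,\cdot)\|_{3,s';2^j}\big\|_{L^2_z},
\]
for finitely many bounded, compactly supported $v_j$. It follows if we show, for some $\eps>0$ and all $k\le j$, that
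\begin{equation}\label{orth}
|\langle W_j^*v_j,W_k^*v_k\rangle|\lesssim2^{-\eps(j-k)}\|v_j\|_{Y_j}\|v_k\|_{Y_k}.
\end{equation}

\medskip\noindent{\bf Second step: a bound for $W_jW_k^*$.}
Let $k\le j$ and $E:=\max\{2^k,R_j\}$. We claim that for $1\le t\le2$,
\begin{equation}\label{WW}
\big\|\,\|W_jW_k^*v(z,\cdot)\|_t\big\|_{L^2_z}\lesssim E^{1/t-1/2}\big\|\,\|v(z,\cdot)\|_{2,t;2^k}\big\|_{L^2_z}.
\end{equation}
For $t=2$ this is the $L^2$ boundedness. By the Riesz--Thorin theorem for mixed norms \cite{BP}, only $t=1$ remains.

Let $\phi_{z',n}$ be the inverse Fourier transform of $v(z',\cdot)\one_{[n2^k,(n+1)2^k)}$, so that
\[
W_k^*v=R_k^{1/2}\int u_{k,z'}\sum_n\phi_{z',n}\,dz'.
\]
Let $\phi^0_{z',n}(y):=e^{-2\pi in2^ky}\phi_{z',n}(y)$ and $\Phi_{z',n}:=|\phi^0_{z',n}|+E^{-1}|(\phi^0_{z',n})'|$. Since $E\ge2^k$, we have $\sum_n\|\Phi_{z',n}\|_2\lesssim\|v(z',\cdot)\|_{2,1;2^k}$. The Cauchy--Schwarz inequality gives
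\[
\|\widehat\psi\|_1\lesssim E^{1/2}\big(\|\psi\|_2+E^{-1}\|\psi'\|_2\big),
\]
which we apply to $\psi=u_{j,z}u_{k,z'}\phi^0_{z',n}$. We use \eqref{window}, the inequalities $R_k\le R_j\le E$, and the bound $\eta_{j,z}(y)\eta_{k,z'}(y)\le\eta_{k,z'}(z)$. The result is
\[
\|W_jW_k^*v(z,\cdot)\|_1\lesssim(ER_jR_k)^{1/2}\int\eta_{k,z'}(z)\sum_n\|\eta_{j,z}\Phi_{z',n}\|_2\,dz'.
\]
Integrate this against a function $a(z)\ge0$ with $\|a\|_2=1$. For every $\Phi$ and every $j$ we have $\int R_j\|\eta_{j,z}\Phi\|_2^2\,dz=2\|\Phi\|_2^2$. So the Cauchy--Schwarz inequality, first in $z$ and then in $z'$, bounds the integral by a constant times
\[
E^{1/2}\int R_k^{1/2}\|\eta_{k,z'}a\|_2\sum_n\|\Phi_{z',n}\|_2\,dz'\lesssim E^{1/2}\big\|\,\|v(z',\cdot)\|_{2,1;2^k}\big\|_{L^2_{z'}}.
\]
This proves \eqref{WW}.

\medskip\noindent{\bf Third step: conclusion.}
Since $s'<2<s\le3$, H\"older's inequality gives
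\[
\big\|\,\|v_j(z,\cdot)\|_s\big\|_{L^2_z}\le2^{-j(1/2-1/s)}\|v_j\|_{Y_j},\qquad\big\|\,\|v_k(z,\cdot)\|_{2,s';2^k}\big\|_{L^2_z}\le\|v_k\|_{Y_k}.
\]
By \eqref{WW} with $t=s'$,
\[
|\langle v_j,W_jW_k^*v_k\rangle|\lesssim(2^{-j}E)^{1/2-1/s}\|v_j\|_{Y_j}\|v_k\|_{Y_k}.
\]
As $2^{-j}E\le2^{-(1-\gamma)(j-k)}$, this is \eqref{orth} with $\eps=(1-\gamma)(1/2-1/s)$.
\end{proof}

For $p<2$, orthogonality is replaced by a packing estimate.

\begin{lem}\label{lem:pack}
Let $E$ be a set of finite measure, and let $d_j:=\sum_{I\in\D_j}\frac{|E\cap I|}{|I|}\one_I$. Let $b>0$ and $b_j:=b/N_j$. Then
\[
\sum_{j\ge0}b_j\,|\{d_j\ge b_j\}|\le\frac{|E|}{1-2^{\gamma-1}}.
\]
\end{lem}

\begin{proof}
Put $e_j:=\int\min\{d_j,b_j\}\in[0,|E|]$. The function $d_j$ is the average of $d_{j+1}$ over the intervals of $\D_j$. By concavity, $e_{j+1}\le\int\min\{d_j,b_{j+1}\}$. Hence
\[
e_j-e_{j+1}\ge(b_j-b_{j+1})|\{d_j\ge b_j\}|=(1-2^{\gamma-1})\,b_j\,|\{d_j\ge b_j\}|,
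\]
and we sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:emb}]
For $p\ge2$ we have $B_j=A_j$. The case $p=2$ follows from Proposition \ref{prop:L2} by letting $J$ increase to $\R$, and the case $p=\infty$ is \eqref{onescale}. The Marcinkiewicz theorem gives $2<p<\infty$.

Let $1<p<2$, and put $t:=s'\in[1,p)$. Let $E_k:=\{2^{k-1}<|f|\le2^k\}$, and let $d_{j,k}$ be the function $d_j$ associated with $E_k$. If $I\in\D_j$ contains $z+n\ell_j$, where $n\in\Z$, then $w_{z,R_j}\lesssim(1+|n|)^{-4}$ on $I$. Apply \eqref{HY} to each piece $f\one_{E_k\cap I}$, once with the exponent $t$ and once with the exponent $2$. Summing the pieces, we get
\[
B_jf(z)\lesssim\sum_{n\in\Z}\frac{U_j(z+n\ell_j)}{(1+|n|)^4},\qquad U_j:=\sum_k2^kN_j^{-1/p}\min\big\{(N_jd_{j,k})^{1/t},(N_jd_{j,k})^{1/2}\big\}.
\]
It is enough to bound $(U_j)$ in $\ell^p(L^p)$. Let $\eps:=\min\{1/t-1/p,\,1/p-1/2\}>0$ and $b_{j,l}:=2^l/N_j$ for $l\in\Z$. Where $2^l\le N_jd_{j,k}<2^{l+1}$, the $k$-th term of $U_j$ is $O(2^k2^{-\eps|l|}b_{j,l}^{1/p})$. A sum of distinct powers of $2$ is at most twice its largest term, so
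\[
U_j\lesssim\sum_l2^{-\eps|l|}b_{j,l}^{1/p}\sum_k2^k\one_{\{d_{j,k}\ge b_{j,l}\}}\lesssim\sum_l2^{-\eps|l|}\Big(\sum_k2^{kp}\,b_{j,l}\one_{\{d_{j,k}\ge b_{j,l}\}}\Big)^{1/p}.
\]
By Minkowski's inequality in $l$ and Lemma \ref{lem:pack},
\[
\|(U_j)\|_{\ell^p(L^p)}\lesssim\sum_l2^{-\eps|l|}\Big(\sum_k2^{kp}|E_k|\Big)^{1/p}\lesssim\|f\|_p.\qedhere
\]
\end{proof}

\section{The limiting cases.}\label{sec:limit}

From now on $R_j$, $N_j$, $\ell_j$ and $\D_j$ are those of Subsection \ref{sec:emb} with $\gamma=\rho$. In this section $m=m_c$.

\subsection{Proof of Theorem \ref{thm:local} for $\delta=1$.}

Here $\rho<1$. For $r\le1$ the previous proof did not use $\delta<1$, so let $1<r<\infty$. We can no longer apply Theorem \ref{thm:emb} to $h$. We use instead the following dyadic form of the Carleson measure inequality of \cite{CMS}.

\begin{lem}\label{lem:carl}
Let $a_j,b_j,U,V$ be nonnegative functions. Assume that $\sum_{j:\,\ell_j\le|J|}\int_Ja_j\le\int_JU$ for every dyadic interval $J$, and that $\sup_Ib_j\le\inf_IV$ for every $j$ and $I\in\D_j$. Then $\sum_j\int a_jb_j\le\int UV$.
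\end{lem}

\begin{proof}
For $t>0$, consider the intervals $I\in\D_j$, $j\ge0$, with $\sup_Ib_j>t$. Their lengths are at most $1$. The maximal ones are disjoint and contained in $\{V>t\}$. Hence $\sum_j\int_{\{b_j>t\}}a_j\le\int_{\{V>t\}}U$, and we integrate in $t$.
\end{proof}

Choose the $s_i$ as in \eqref{si}. By \eqref{big} and Lemma \ref{lem:loc}, we have to prove
\begin{equation}\label{FGH}
\sum_j\int F_jG_jH_j\lesssim\|f\|_p\|g\|_q\|h\|_{r'}.
\end{equation}
By symmetry we assume $p\le q$, and then $q>2$. Let $t:=s_3'<\min\{r',2\}$ and $h^*:=\M(\M_th)$, so that $\|h^*\|_{r'}\lesssim\|h\|_{r'}$. Since $\mu=1$, \eqref{HY} gives $B_j^{1,r',s_3}h\lesssim\M_th$. With \eqref{onescale}, this shows that for $I\in\D_j$
\[
\sup_IH_j\lesssim\inf_Ih^*,\qquad\sup_IG_j\lesssim\inf_I\M_2g .
\]

If $p>2$, take $a_j=F_jG_j$ and $b_j=H_j$ in Lemma \ref{lem:carl}. By Proposition \ref{prop:L2} and the Cauchy--Schwarz inequality, we may take $U=C\M_2f\,\M_2g$. So the left side of \eqref{FGH} is $\lesssim\int\M_2f\,\M_2g\,h^*$, which is enough.

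If $p\le2$, take $a_j=G_j^2$, $U=C(\M_2g)^2$ and $b_j=G_j^{p'-2}H_j^{p'}$. Since $1/p'=1/q+1/r'$, we obtain
\[
\sum_j\int(G_jH_j)^{p'}\lesssim\int(\M_2g\;h^*)^{p'}\lesssim\big(\|g\|_q\|h\|_{r'}\big)^{p'}.
\]
Now \eqref{FGH} follows from H\"older's inequality and Theorem \ref{thm:emb} for $f$.\qed

\subsection{Proof of Theorem \ref{thm:local} for $\rho=1$.}

Here $\delta<1$ and $m=0$. A family $\mathcal I$ of intervals is sparse if there are pairwise disjoint sets $E_I\subset I$, $I\in\mathcal I$, with $|E_I|\ge|I|/6$. Let $\widetilde\Delta:=\R\,(1,\tau,-1-\tau)\subset\R^3$. We use the following known result.

\begin{thm}[\cite{MTT,CDO}]\label{thm:model}
There is $C_1=C_1(\tau)$ such that the following holds for every $C_2>C_1$. Let $\mathcal Q$ be a family of cubes $Q=Q_1\times Q_2\times Q_3$, each with side $\ell_Q\in2^\Z$, with centre in $\frac{\ell_Q}{16}\Z^3\cap\{\xi_1+\xi_2+\xi_3=0\}$, and with $C_1\ell_Q\le d(Q,\widetilde\Delta)\le C_2\ell_Q$. Let $\widehat{\phi_{Q,i}}$ be supported in $Q_i$, with $k$-th derivative $O_k(\ell_Q^{-k})$ for all $k\ge0$. If $1<t_i<2$ and $\sum_i1/t_i<2$, then for bounded, compactly supported $f_1,f_2,f_3$,
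\[
\sum_{Q\in\mathcal Q}\int\prod_{i=1}^3|f_i*\phi_{Q,i}|\lesssim\sup_{\mathcal I\text{ sparse}}\ \sum_{I\in\mathcal I}|I|\prod_{i=1}^3\langle f_i\rangle_{t_i,I}.
\]
\end{thm}

To match this statement with the references, cut each integral into dyadic intervals $I$ of length $1/\ell_Q$. For $x\in I$, the number $f_i*\phi_{Q,i}(x)$ is the pairing of $f_i$ with an $L^1$-normalized wave packet adapted to $I\times Q_i$. These are the tri-tiles of the Whitney discretization of \cite{MTT}, and they split into boundedly many collections of rank one. So the left side is dominated by finitely many of the tritile forms of \cite[Section 2]{CDO}. The sparse bound for those forms is the last theorem of that section.

We show that $T_\sigma$ is controlled by such sums. Let $u_j:=\eps2^j$, where $\eps$ is a small power of $2$ depending on $\tau$. Let $\widehat\vartheta\in C_c^\infty((-1,1))$ be equal to $1$ near $0$. For $j\ge1$, let $\sigma_j^\flat$ be the convolution in $x$ of $\sigma_j$ with $u_j\vartheta(u_j\cdot)$, and put $\sigma^\flat:=\sum_{j\ge1}\sigma_j^\flat$. The moments of $\vartheta$ of positive order vanish, so Taylor's formula gives, for every $n$,
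\[
|\partial_x^a\partial_\alpha^b\partial_\beta^c(\sigma_j-\sigma_j^\flat)|\lesssim2^{-jn(1-\delta)}2^{j(\delta a-b-c)}.
\]
Hence $\sigma-\sigma^\flat\in BS^{-1}_{1,\delta;\theta}$, and this part is covered by Proposition \ref{prop:sub}.

Choose $\omega\in C_c^\infty((-1,1))$ with $\sum_k\omega(\cdot-k)^2=1$, and let $\omega_{j,k}:=\omega(\cdot/u_j-k)$. Expand $\sigma_j^\flat\,\omega_{j,k}(\alpha)\omega_{j,l}(\beta)$ in a Fourier series on a square of side $2u_j$. This gives
\[
\sigma^\flat=\sum_{n\in\Z^2}\sum_{j,k,l}a^n_{j,k,l}(x)\,e^{i\pi n_1\alpha/u_j}\omega_{j,k}(\alpha)\,e^{i\pi n_2\beta/u_j}\omega_{j,l}(\beta).
\]
The numbers $c_n:=\sup_{j,k,l}\|a^n_{j,k,l}\|_\infty$ decay faster than any power of $|n|$. The spectrum of $a^n_{j,k,l}$ lies in $[-u_j,u_j]$, so the output of the corresponding term has spectrum in $u_j[k+l-3,k+l+3]$.

Let $Q$ be the cube of side $16u_j$ centred at $u_j(k,l,-k-l)$. For the nonzero terms, $d(Q,\widetilde\Delta)\simeq2^j$ with constants depending only on $\tau$. So these cubes satisfy the hypothesis of Theorem \ref{thm:model} if $\eps$ is small. Let $\widehat{\phi_{Q,3}}$ be a bump equal to $1$ on the middle half of $Q_3$, and put
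\[
\widehat{\phi^n_{Q,1}}(\alpha):=c_n^{1/3}e^{i\pi n_1\alpha/u_j}\omega_{j,k}(\alpha),\qquad\widehat{\phi^n_{Q,2}}(\beta):=c_n^{1/3}e^{i\pi n_2\beta/u_j}\omega_{j,l}(\beta).
\]
These functions obey the required bounds uniformly in $n$. With $T:=T_{\sigma^\flat}(f,g)$ we have
\[
\Big|\int Th\Big|\le\sum_nc_n^{1/3}\sum_Q\int|f*\phi^n_{Q,1}|\,|g*\phi^n_{Q,2}|\,|h*\phi_{Q,3}|.
\]
By Fatou's lemma we may assume that $f,g\in C_c^\infty\setminus\{0\}$. Take $t_i:=s_i'$, with the $s_i$ of \eqref{si}, and $U:=\M_{t_1}f\,\M_{t_2}g$. Then $\|U\|_r\lesssim\|f\|_p\|g\|_q$, and Theorem \ref{thm:model} yields
\[
\Big|\int Th\Big|\lesssim\sup_{\mathcal I\text{ sparse}}\sum_{I\in\mathcal I}|E_I|\,\big(\inf_IU\big)\,\langle h\rangle_{t_3,I}.
\]
If $r>1$, the right side is at most $\int U\M_{t_3}h\lesssim\|U\|_r\|h\|_{r'}$. If $r\le1$, we test with truncations of $h=U^{r-1}\overline{\operatorname{sgn}T}$. Since $\langle h\rangle_{t_3,I}\le(\inf_IU)^{r-1}$, we get $\int|T|U^{r-1}\lesssim\int U^r$, and then
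\[
\int|T|^r\le\Big(\int|T|U^{r-1}\Big)^r\Big(\int U^r\Big)^{1-r}\lesssim\int U^r .
\]
In view of Lemma \ref{lem:loc}, the proof of Theorem \ref{thm:local} is complete.\qed

\subsection{The weak type estimate for $r=2/3$.}

\begin{lem}\label{lem:disj}
Let $1\le p\le2$ and $D>0$. If the functions $\phi_J$ are supported on pairwise disjoint intervals $J$, then
\[
\Big\|\sum_J\widehat{\phi_J}\Big\|_{2,p';D}^2\lesssim\sum_J\big(D+|J|^{-1}\big)^{2/p-1}\|\phi_J\|_p^2 .
\]
\end{lem}

\begin{proof}
Let $D_J:=D+|J|^{-1}$. The right side is the square of the $\ell^2(L^p)$ norm of the family $D_J^{-1/2}\phi_J(\cdot/D_J)$. By interpolation of mixed norms \cite{BP}, it is enough to treat $p=2$, which is Plancherel's theorem, and $p=1$.

Let $\|v\|_2=1$, with spectrum in $[nD,(n+1)D]$, and let $v_0(y):=e^{-2\pi inDy}v(y)$. Then
\[
\sup_J|v|^2\le\frac1{|J|}\int_J|v_0|^2+2\int_J|v_0v_0'|\le D_J\int_J\big(|v_0|^2+D^{-2}|v_0'|^2\big).
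\]
Hence $\sum_JD_J^{-1}\sup_J|v|^2\lesssim1$, and $|\langle\sum_J\phi_J,v\rangle|^2\lesssim\sum_JD_J\|\phi_J\|_1^2$. This is the case $p=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak} for $0<\rho<1$]
Let $\|f\|_p=\|g\|_q=1$ and $a>0$. We show that $|\{|T_\sigma(f,g)|>a^{3/2}\}|\lesssim1/a$. Take $s_1=p'$ and $s_2=q'$, so that $1/s_1+1/s_2=1/2$.

Let $J$ run over the maximal dyadic intervals on which the mean of $|f|^p+|g|^q$ exceeds $a$. Then $\sum|J|\le2/a$ and $\int_J|f|^p\le2a|J|$, and $|f|^p\le a$ almost everywhere outside $\bigcup J$. Put $\Omega:=\bigcup5J$ and $Z_j:=\{z:d(z,\Omega^c)\le1/R_j\}$. Integrating \eqref{point} over $Z_j$ gives $\int_{\Omega^c}|T_j(f,g)|\lesssim\int_{Z_j}F_jG_j$. We claim that
\begin{equation}\label{claim}
\sum_j\int_{Z_j}F_j^2\lesssim a^{2/p-1}.
\end{equation}
Together with the same bound for $g$, this gives $\int_{\Omega^c}|T_\sigma(f,g)|\lesssim a^{1/2}$. Since $|\Omega|\le10/a$, Chebyshev's inequality then ends the proof.

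To prove \eqref{claim}, write $B_j=B_j^{\rho,p,p'}$ and $f=f^0+f_j^1+f_j^2$. Here $f^0$ is the part of $f$ outside $\bigcup J$, $f_j^1$ is the part on the intervals with $R_j|J|>1$, and $f_j^2$ is the part on the other intervals.

By \eqref{HY} with $t=2$,
\[
\int(B_jf^0)^2\lesssim N_j^{1-2/p}\|f^0\|_2^2\le N_j^{1-2/p}a^{2/p-1},
\]
which can be summed because $\rho<1$.

If $z\in Z_j$ and $R_j|J|>1$, then $d(z,J)\ge|J|$, so $w_{z,R_j}$ varies by a bounded factor on $J$. By \eqref{onescale},
\[
(B_jf_j^1(z))^p\lesssim a\sum_{R_j|J|>1}R_j\int_Jw_{z,R_j}.
\]
The last sum is $O(1)$, so it dominates its own power $2/p$. Integrating each term over $d(z,J)\ge|J|$, we obtain
\[
\int_{Z_j}(B_jf_j^1)^2\lesssim a^{2/p}\sum_{R_j|J|>1}|J|\,(R_j|J|)^{-3}.
\]

For the last part, we use $D^{-1/6}\|\cdot\|_{3/2,p';D}\le\|\cdot\|_{2,p';D}$ and Lemma \ref{lem:disj}, with $D=2^j$ and $\phi_J=w_{z,R_j}f\one_J$. This gives
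\[
(B_jf_j^2(z))^2\lesssim a^{2/p}N_j^{1-2/p}\sum_{R_j|J|\le1}|J|\,(1+2^j|J|)^{2/p-1}\,R_j\sup_Jw_{z,R_j}^2 .
\]
For these intervals $\int R_j\sup_Jw_{z,R_j}^2\,dz\lesssim1$. Therefore
\[
\int(B_jf_j^2)^2\lesssim a^{2/p}\sum_{R_j|J|\le1}|J|\,\big(N_j^{-1}+R_j|J|\big)^{2/p-1}.
\]
As $0<\rho<1$, both $R_j$ and $N_j$ grow geometrically. Summing first in $j$, we bound the contributions of $f_j^1$ and $f_j^2$ by a constant times $a^{2/p}\sum|J|\lesssim a^{2/p-1}$. This proves \eqref{claim}.
\end{proof}

\section{Sharpness of the global continuities.}\label{sec:sharp}

The sufficiency in Theorem \ref{thm:global} follows from Proposition \ref{prop:sub}, Lemma \ref{lem:loc} and Theorem \ref{thm:local}. It remains to prove the necessity, and the case $\rho=0$ of Theorem \ref{thm:weak}.

The class $BS^m_{\rho,\delta;\theta}$ is a Fr\'echet space, and the sets $\{\sigma:\|T_\sigma\|\le n\}$ are closed by Fatou's lemma. If every $T_\sigma$ is bounded, Baire's theorem shows that the norms $\|T_\sigma\|$ are bounded on bounded sets of symbols. The same holds with the target $L^{2/3,\infty}$. So we look for bounded families of symbols whose operator norms are unbounded. As in \cite{L} and \cite{MT1}, we use sums of bumps with random signs.

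\subsection{A family of examples.}

Fix a real, odd, nonzero $\psi\in C_c^\infty((-1/4,1/4))$, and define $\varphi$ and $\Phi$ by $\widehat\varphi=\psi$ and $\widehat\Phi=\psi^2$. Then $\varphi(0)=0$, $\Phi(0)>0$, and $|\Phi|\gtrsim1$ on some interval $[-c,c]$. Recall that $R_j=2^{j\rho}$ and $N_j=2^{j(1-\rho)}$. Put $K_j:=\lfloor2^{j(\mu-\rho)}\rfloor\le N_j$ and $C_0:=1+|\tau|$.

Let $j$ range over a finite set, and choose integers $k_j\ge0$ and $L_j\ge N_j$. Let
\[
\Gamma_j:=\{(k,l)\in\Z^2:\ k_j<k\le k_j+L_j,\ \ C_0N_j\le l-\tau k\le2C_0N_j\}.
\]
Then $\#\Gamma_j\simeq L_jN_j$. On $\Gamma_j$, each of $k$, $l$ and $k+l$ stays in an interval of length $O(L_j)$.

We call $f$ \emph{adapted} if there are $\psi_1\in\{\psi,\psi^2\}$, signs $a_{j,k}$ and numbers $X_j\simeq R_j^{1/p}L_j^{1/\bar p-1}$ such that
\[
\psi_1(\alpha/R_j-k)\widehat f(\alpha)=a_{j,k}X_jR_j^{-1}\psi^2(\alpha/R_j-k)
\]
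for every $j$ and every $k$ occurring in $\Gamma_j$. We define an adapted $g$ in the same way, with $q,l,\psi_2,b_{j,l},Y_j$ in place of $p,k,\psi_1,a_{j,k},X_j$. We shall use two kinds of functions, described here for $f$.
\begin{itemize}
\item[(D)] Let $\widehat f=\Lambda^{1/p-1}\chi_0(\cdot/\Lambda)$, where $\Lambda\ge R_j(|k|+1)$ for all the indices involved. Then $\|f\|_p\simeq1$, and the identity above holds with $\psi_1=\psi^2$ and $X_j=R_j\Lambda^{1/p-1}$. So $f$ is adapted if $p=1$, or if $p\le2$ and $\Lambda\simeq R_jL_j$ for all $j$.
\item[(R)] For $p>2$, let $f_j(x):=R_j^{1/p}L_j^{-1/2}\varphi(R_jx)\sum_ka_{j,k}e^{2\pi ikR_jx}$. The sum runs over an interval of $O(L_j)$ integers containing those which occur in $\Gamma_j$. We take the Rudin--Shapiro signs \cite{R}, for which the sum is $O(L_j^{1/2})$ uniformly in $x$. Then $|f_j(x)|\lesssim R_j^{1/p}|\varphi(R_jx)|$, and $f_j$ is adapted for the index $j$, with $\psi_1=\psi$.
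\end{itemize}

Let $f,g$ be adapted and let $\eps_{j,n}$ be signs. Writing $n=\lfloor(k+l)/K_j\rfloor$, we set
\[
\sigma:=\sum_j2^{jm}\sum_{(k,l)\in\Gamma_j}\eps_{j,n}a_{j,k}b_{j,l}\,e^{2\pi iR_j(K_jn-k-l)x}\,\psi_1(\alpha/R_j-k)\,\psi_2(\beta/R_j-l).
\]
The terms with a given $j$ have disjoint supports, on which $\lambda\simeq2^j$. Their frequencies in $x$ are at most $R_j(K_j-1)\le2^{j\delta}$ in modulus. So these symbols form a bounded subset of $BS^m_{\rho,\delta;\theta}$. They do not depend on $x$ if $\delta\le\rho$. We have
\[
T(x):=T_\sigma(f,g)(x)=\sum_j2^{jm}X_jY_j\,\Phi(R_jx)^2\sum_n\eps_{j,n}\nu_{j,n}e^{2\pi inK_jR_jx},
\]
where $\nu_{j,n}$ is the number of pairs in $\Gamma_j$ with the given $n$. The indices $n$ lie in an interval of length $O(L_j/K_j)$, and $\sum_n\nu_{j,n}=\#\Gamma_j$. Since $2^{jm_c}\simeq N_j^{-\kappa}K_j^{-1/\tilde r}$,
\begin{equation}\label{size}
2^{jm}X_jY_j\,\#\Gamma_j\simeq\Theta_jR_j^{1/r}(L_j/K_j)^{1/\tilde r},\qquad\Theta_j:=2^{j(m-m_c)}(L_j/N_j)^{\kappa-1}.
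\end{equation}

Suppose $r\le2$. By the Cauchy--Schwarz inequality, $\sum_n\nu_{j,n}^2\gtrsim(\#\Gamma_j)^2K_j/L_j$. So for each $0<u<\infty$, Khintchine's inequality provides signs such that
\begin{equation}\label{low1}
\int_{-c}^c|T|^u\gtrsim\int\Big(\sum_j\Theta_j^2R_j^{2/r}\one_{\{|x|\le c/R_j\}}\Big)^{u/2}dx .
\end{equation}

Suppose $r>2$, and take all $\eps_{j,n}=1$. The sum over $n$ has modulus at least $\#\Gamma_j/2$ when $d(K_jR_jx,\Z)\le c'K_j/L_j$, for a small constant $c'$. These points fill a subset of $[-c/R_j,c/R_j]$ of measure $\gtrsim K_j/(L_jR_j)$. Using \eqref{size}, and evaluating at $x=0$ for the second assertion, we get
\begin{equation}\label{low2}
\|T\|_r\gtrsim\Theta_j\ \text{ if there is a single }j,\qquad\|T\|_\infty\gtrsim\sum_j\Theta_j\ \text{ if }r=\infty .
\end{equation}

\subsection{End of the proofs of Theorems \ref{thm:global} and \ref{thm:weak}.}

\noindent{\bf First step: the conditions $\kappa\le1$ and $m\le m_c$ are necessary.}
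Take a single $j$ and $k_j=0$. Use (D) with $\Lambda=CR_jL_j$ for an exponent at most $2$, and (R) for an exponent larger than $2$. Then $\|f\|_p\|g\|_q\lesssim1$. By \eqref{low1} with $u=r$, or by \eqref{low2}, we have $\|T_\sigma\|\gtrsim\Theta_j$. Letting $L_j\to\infty$ with $j$ fixed forces $\kappa\le1$. Taking $L_j=\lceil N_j\rceil$ and letting $j\to\infty$ forces $m\le m_c$.

\medskip\noindent{\bf Second step: the case $\kappa=1$ and $m=m_c$.}
Now $\Theta_j=1$, and either $2/3\le r\le1$ or $p=q=r=\infty$. Let $j$ range over $\{1,\dots,M\}$. For adapted $f,g$ and suitable signs, \eqref{low1} and \eqref{low2} give
\begin{equation}\label{low3}
\begin{cases}
\|T\|_r\gtrsim M&\text{if }r=\infty\text{ or }\rho>0,\\
\|T\|_{L^{1/2}([-c,c])}\gtrsim M^{1/2}&\text{if }r\le1\text{ and }\rho=0.
\end{cases}
\end{equation}
Indeed, if $r\le1$ and $\rho>0$, each set $\{c/R_{j+1}<|x|\le c/R_j\}$ contributes $\gtrsim1$ to \eqref{low1} with $u=r$, so that $\|T\|_r\gtrsim M^{1/r}\ge M$. It remains to choose $f$ and $g$.

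Assume first that $\rho=0$ or that $p,q\le2$. Take $k_j=0$ and $L_j=\lceil2^M/R_j\rceil$. For an exponent at most $2$, use (D) with $\Lambda=C2^M$. An exponent larger than $2$ occurs only if $\rho=0$. Then $R_j=1$ and $L_j=2^M$, and one function of type (R), with $|k|\le C2^M$, is adapted for all $j$ at once. Thus $\|f\|_p\|g\|_q\lesssim1$, and \eqref{low3} rules out boundedness. Since $L^{2/3,\infty}([-c,c])\subset L^{1/2}([-c,c])$, it also rules out the weak type estimate for $\rho=0$. This completes the proof of Theorem \ref{thm:weak}.

Assume now that $\rho>0$ and $\max\{p,q\}>2$. As $\kappa=1$, either $\min\{p,q\}=1$ or $p=q=\infty$. Take $L_j=\lceil N_j\rceil$. Since $\tau\ne0$, we can let $k_j$ grow so fast that the functions $f_j$ of (R) have spectra in pairwise disjoint intervals, and likewise the $g_j$. For an exponent equal to $1$, use (D) with $\Lambda$ large. For an exponent larger than $2$, say $p$, use $f=\sum_jf_j$, which is adapted. Because $\varphi(0)=0$ and $\rho>0$, we have $\sum_j|\varphi(R_jx)|\lesssim1$. So $f$ is bounded if $p=\infty$. If $p<\infty$, H\"older's inequality gives $|f(x)|^p\lesssim\sum_jR_j|\varphi(R_jx)|$. In both cases $\|f\|_p\lesssim M^{1/p}$. Hence $\|f\|_p\|g\|_q\lesssim M^{1/2}$, while $\|T\|_r\gtrsim M$.

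\medskip\noindent{\bf Third step: the case $\rho=\delta=1$, $m=0$ and $\kappa<1$.}
This is the familiar failure for type $(1,1)$, see \cite{BT}; we recall the argument. One of $p,q$ is finite. Exchanging the two functions replaces $\tau$ by $1/\tau$, so we may assume $q<\infty$. Fix $j_0$ with $2^{j_0}\ge10C_0$, and put
\[
\sigma:=\sum_{j=j_0+1}^{j_0+M}e^{-2\pi i2^jx}\chi_0\big(10(2^{-j}\lambda-1)\big),\qquad f:=\varphi,\qquad g(x):=\varphi(x)\sum_{j=j_0+1}^{j_0+M}e^{2\pi i2^jx}.
\]
These symbols are bounded in $BS^0_{1,1;\theta}$, and $T_\sigma(f,g)=M\varphi^2$. On the other hand $\|g\|_q\lesssim M^{1-1/\max\{q,2\}}$, by the $L^2$ and $L^\infty$ bounds for the periodic factor. So the operator norms are unbounded, and Theorem \ref{thm:global} is proved.\qed

\begin{rem}\label{rem:bmo}
Section 4 of \cite{B} leaves open the boundedness from $L^\infty\times L^\infty$ into $BMO$. For the classes considered here it fails at the order $m_c=\rho-1$, and in particular for $BS^0_{1,0;\theta}$. Indeed, by Baire's theorem such a bound would be uniform on bounded sets of symbols. Translating $\sigma$ by $(t,\tau t)$ preserves \eqref{class}. If $f$ and $g$ are modulated accordingly, the output $T$ is multiplied by $e^{2\pi i(1+\tau)tx}$. By the Riemann--Lebesgue lemma,
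\[
\liminf_{t\to\infty}\|e^{2\pi i(1+\tau)t\,\cdot}\,T\|_{BMO}\ge\|T\|_\infty .
\]
We would obtain a bound into $L^\infty$, which Theorem \ref{thm:global} excludes.
\end{rem}

\begin{rem}
When $L_j=\lceil N_j\rceil$, the symbols of the first step are supported where $|\alpha|+|\beta|\simeq2^j$, so they satisfy \eqref{classical}. Therefore, in dimension one and for $1<p,q\le\infty$ and $r<\infty$, the order obtained in \cite{W} for $\rho<\delta<1$ is optimal. That paper leaves this point open.
\end{rem}

\begin{rem}
Our negative results concern whole classes of symbols. They say nothing about the bilinear Hilbert transform itself for $r\le2/3$. We have also not treated weak type estimates when $\rho=1$ or when $\min\{p,q\}=1$.
\end{rem}

\end{document}
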